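\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\la}{\lambda}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[A resolvent proof of Chernoff's theorem]{A resolvent proof of Chernoff's theorem for Riemannian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhowmik, Pusti and Ray obtained $L^p$ versions of Chernoff's theorem on quasi-analytic functions for $\R^n$ and for Riemannian symmetric spaces of noncompact and compact type. We derive their three theorems from one short argument with the resolvent of the Laplacian, valid on every connected homogeneous Riemannian manifold. It uses neither polynomial approximation nor the Denjoy-Carleman theorem.
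\end{abstract}

\subjclass[2020]{Primary 43A85; Secondary 22E30, 26E10}
\keywords{Chernoff's theorem, quasi-analytic function, symmetric space, resolvent}

\maketitle

\section{Introduction}
A real analytic function on an interval is determined by its Taylor series at one point. Classes of smooth functions which keep this uniqueness property are called quasi-analytic, and the Denjoy-Carleman theorem \cite[Theorem 19.11]{Ru} decides which bounds on the derivatives produce such a class. Chernoff found that on $\R^n$ it is enough to bound the powers of the Laplacian in $L^2$.

Let $X$ be a Riemannian manifold with Laplace-Beltrami operator $\Delta$. We say that $f\in C^\infty(X)$ satisfies the Carleman condition $(C_p)$ if
\begin{equation}
\Delta^m f\in L^p(X)\ \text{ for all } m\geq 0,\qquad \sum_{m=1}^\infty\|\Delta^m f\|_p^{-\frac{1}{2m}}=\infty. \tag{$C_p$}
\end{equation}
If some $\Delta^mf$ is zero, then so are all later ones, and the series counts as divergent. We call $f$ \emph{flat} at $x_0$ if $Ef(x_0)=0$ for every differential operator $E$, that is, if the Taylor series of $f$ at $x_0$ is zero.

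\begin{thm}[\cite{Ch}, Theorem 6.1]
A smooth function on $\R^n$ which satisfies $(C_2)$ and is flat at a point is zero.
\end{thm}

Bhowmik, Pusti and Ray first proved a version for symmetric spaces of noncompact type in which $f$ vanishes on an open set \cite{BPR1}. They then obtained the three theorems below, with a condition at one point only. We write $o$ for the identity coset of $G/K$, ${\bf D}(G/K)$ for the algebra of $G$-invariant differential operators, and $C^\infty(G//K)$ for the smooth $K$-invariant functions on $G/K$.

\begin{thm}[\cite{BPR2}, Theorem 1.3]\label{thm-Rn}
Let $1\leq p\leq 2$. A smooth function on $\R^n$ which satisfies $(C_p)$ and is flat at a point is zero.
\end{thm}

\begin{thm}[\cite{BPR2}, Theorem 1.4]\label{thm-nc}
Let $G/K$ be a Riemannian symmetric space of noncompact type, $x_0\in G/K$ and $1\leq p\leq 2$. If $f\in C^\infty(G//K)$ satisfies $(C_p)$ and $Df(x_0)=0$ for every $D\in{\bf D}(G/K)$, then $f=0$.
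\end{thm}

\begin{thm}[\cite{BPR2}, Theorem 1.5]\label{thm-c}
Let $U/K$ be a Riemannian symmetric space of compact type and $1\leq p\leq\infty$. If $f\in C^\infty(U//K)$ satisfies $(C_p)$ and $Df(o)=0$ for every $D\in{\bf D}(U/K)$, then $f=0$.
\end{thm}

In \cite{BPR2} each case is treated with its own Fourier analysis. The moments of a measure built from the transform of $f$ are estimated, a lemma on divergent series \cite[Lemma 3.3]{BPR1} corrects a shift of index, and de Jeu's theorem on density of polynomials in several variables \cite{Dj} supplies the quasi-analyticity. Functions without $K$-invariance were later treated by Ganguly, Manna and Thangavelu \cite{GMT} in rank one, and by Sarkar \cite{Sa} on all spaces of noncompact type. Sarkar again uses de Jeu's theorem, and assumes that all right-invariant derivatives of $f$ lie in $L^p$. Recently Bhowmik and Pradhan used the theory of quasi-analytic classes to obtain versions on homogeneous spaces of compact groups \cite{BP1} and, for regular weight sequences, on compact quasi-analytic manifolds \cite{BP2}. The latter paper relies on a theorem on elliptic iterates, of a kind going back to Kotake and Narasimhan \cite{KN}.

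Our purpose is to give a simpler proof of Theorems \ref{thm-Rn}--\ref{thm-c}. We deduce them from the following statement.

\begin{thm}\label{thm-hom}
Let $G$ be a connected Lie group, $K$ a compact subgroup, and let $X=G/K$ carry a $G$-invariant Riemannian metric. Let $1\leq p\leq 2$. If $f\in C^\infty(X)$ satisfies $(C_p)$ and is flat at a point $x_0$, then $f=0$.
\end{thm}

The idea is to study a derivative of $(z^2-\Delta)^{-1}f$ at $x_0$ as a function of the single complex variable $z$. Flatness and $(C_p)$ make this function decay so fast in a half-plane that it must vanish. It follows that $e^{\Delta}f$ is flat at $x_0$ as well, and $e^\Delta f$ is real analytic.

The rank and the type of the space play no role here, and the shift of index costs only a division by a power of $z$. The quasi-analytic step is proved in full, and the quoted input consists of three textbook facts on the Laplacian. We do not invoke the Harish-Chandra isomorphism, the growth of the ${\bf c}$-function, the Hausdorff-Young inequality, an inversion formula, or the classification of spherical representations. Harmonic analysis enters once: the Plancherel formula handles $x_0\neq o$ in Theorem \ref{thm-nc}.

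The individual devices are known, and our contribution is their combination. Lemma \ref{lem-F} is a form of Carleman's uniqueness theorem for a half-plane, and applying it to a resolvent follows his treatment of the moment problem \cite{Ca}. The use of self-adjoint operators in this subject goes back to Nussbaum \cite{Nu} and Chernoff \cite{Ch}. As noted in \cite{BPR2}, Chernoff's proof also needs the dilations of $\R^n$. We use instead the analytic smoothing of the heat semigroup, an idea of Nelson \cite{Ne}, which we verify by the familiar addition of a variable (see, for example, \cite{JL}). The averaging argument of Section 3 appears in the remark closing \cite[Section 3]{Sa}, and the use of analyticity of spherical functions in the spectral parameter comes from \cite{BPR2}.

Section 2 contains the proofs of Theorems \ref{thm-hom} and \ref{thm-Rn}. Theorem \ref{thm-nc} is deduced in Section 3 and Theorem \ref{thm-c} in Section 4.

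\section{Chernoff's theorem for Euclidean and homogeneous spaces}

The divergence of the series in $(C_p)$ is used only through the following lemma.

\begin{lem}\label{lem-F}
Let $M_m\geq 1$ satisfy $\sum_{m\geq 1} M_m^{-1/(2m)}=\infty$. Let $F$ be holomorphic for $\re z>0$, and suppose that for some $C>0$ and $d\in\N$
\[
|z^{2m}F(z)|\leq CM_{m+d},\qquad \re z\geq 1,\quad m\geq 0.
\]
Then $F=0$.
\end{lem}

\begin{proof}
Put $\Phi(z)=F(z)/(CM_dz^{2d})$. For $\re z\geq 1$ we have $|\Phi(z)|\leq 1$, and $|\Phi(z)|\leq M_m|z|^{-2m}$ for all $m\geq d$. Let $a_m=eM_m^{1/(2m)}$, and let $\nu(t)\in[0,\infty]$ be the number of $m\geq d$ with $a_m\leq t$. Each such $m$ gives $|\Phi(1+it)|\leq e^{-2m}$. Among any $j$ distinct positive integers one is at least $j$, so $-\log|\Phi(1+it)|\geq \nu(t)$. Hence
\[
\int_1^\infty\frac{-\log|\Phi(1+it)|}{t^2}\,dt\geq\int_1^\infty\frac{\nu(t)}{t^2}\,dt=\sum_{m\geq d}\frac{1}{a_m}=\infty.
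\]
The subharmonic function $\log|\Phi|\leq 0$ is at most the Poisson integral of its values on the line $\re z=1$ \cite[Ch.~II, \S4]{Ga}. That integral is $-\infty$ at every point of $\re z>1$, so $F=0$.
\end{proof}

Let $X$ be as in Theorem \ref{thm-hom}, $n=\dim X$ and $L=-\Delta$. The metric is complete and real analytic, since it is $G$-invariant. We need the following standard facts.

\begin{enumerate}
\item[(A)] $L$ is self-adjoint and nonnegative on the domain $\{u\in L^2(X):Lu\in L^2(X)\}$ \cite[\S2]{St}.

\item[(B)] A distribution solution of a linear elliptic equation $Pv=0$ with real analytic coefficients is real analytic \cite[Theorem 8.6.1]{Ho}.

\item[(C)] Let $E$ be a differential operator, $B$ a relatively compact neighbourhood of $x_0$, and $r$ an integer with $2r>n+\operatorname{ord}E$. Then
\[
|Eu(x_0)|\leq C\big(\|u\|_{L^1(B)}+\|L^ru\|_{L^1(B)}\big),\qquad u\in C^\infty(X).
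\]
This is the interior estimate for the elliptic operator $L^r$ \cite[Ch.~5, \S11]{Ta}, combined with the local Sobolev embeddings $L^1\subset H^{-s}$ and $H^{2r-s}\subset C^{\operatorname{ord}E}$ for $s$ slightly larger than $n/2$.
\end{enumerate}
Applying (C) with $E=1$ to all translates of $u$, and using H\"older's inequality on $B$, we get
\begin{equation}\label{sup}
\|u\|_\infty\leq C\big(\|u\|_q+\|L^ru\|_q\big),\qquad 1\leq q\leq 2.
\end{equation}

Let $\mathcal D$ be the space of smooth $u$ with $L^mu\in L^2(X)$ for all $m\geq0$. By (A) and elliptic regularity it is the common domain of the powers of $L$, so bounded functions of $L$ preserve it. If $f$ satisfies $(C_p)$ with $p\leq 2$, then (\ref{sup}) gives $L^mf\in L^p\cap L^\infty\subset L^2$ for all $m$, that is,
\begin{equation}\label{inD}
f\in\mathcal D.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-hom}]
Fix a differential operator $E$, and take $r$ as in (C). The functional $\ell(u)=Eu(x_0)$ is then continuous on $\mathcal D$ for the graph norm $\|u\|_2+\|L^ru\|_2$. Put
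\[
M_m=\max\{1,\|L^mf\|_p\},\qquad N_m=\max\{\|f\|_2,\|L^mf\|_2\}.
\]
Truncating the terms of the series in $(C_p)$ at $1$ leaves it divergent, so $\sum M_m^{-1/(2m)}=\infty$. The constants $C$ below do not depend on $m$ or $z$.

\medskip
\noindent\emph{Step 1: from $L^p$ to $L^2$.}
The sequence $\|L^jf\|_2$ is convex, because $\|L^jf\|_2^2\leq\|L^{j-1}f\|_2\|L^{j+1}f\|_2$. Thus $\|L^jf\|_2\leq N_m$ for $0\leq j\leq m$. Let $m\geq r$. By (\ref{sup}) with $q=2$, the function $L^{m-r}f$ has norm at most $CN_m$ in $L^\infty$ as well as in $L^2$, hence also in $L^{p'}$, where $1/p+1/p'=1$. Therefore
\[
\|L^mf\|_2^2=\langle L^{m+r}f,L^{m-r}f\rangle\leq CM_{m+r}N_m.
\]
Whether $N_m$ equals $\|L^mf\|_2$ or $\|f\|_2$, we conclude that
\begin{equation}\label{NM}
N_m\leq CM_{m+r},\qquad m\geq r.
\end{equation}

\noindent\emph{Step 2: the resolvent.}
For real $s$ we have $|z^2+s^2|=|z+is||z-is|\geq(\re z)^2$. So $R_z=(z^2+L)^{-1}$ is holomorphic for $\re z>0$ and is a contraction for $\re z\geq 1$. This holds in $L^2$ and, as $R_z$ commutes with $L$, in the graph norm. In particular $F(z)=\ell(R_zf)$ is holomorphic for $\re z>0$.

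Write $L^m-(-z^2)^m=(z^2+L)Q(L)$, where $Q$ is a polynomial depending on $m$ and $z$. Since $f$ is flat at $x_0$, we have $\ell(Q(L)f)=0$, which says that
\[
(-z^2)^mF(z)=\ell(R_zL^mf).
\]
For $\re z\geq 1$ and $m\geq 0$, this identity and (\ref{NM}) give
\[
|z^{2m}F(z)|\leq C\big(\|L^mf\|_2+\|L^{m+r}f\|_2\big)\leq CN_{m+r}\leq CM_{m+2r}.
\]
By Lemma \ref{lem-F}, $F=0$.

\medskip
\noindent\emph{Step 3: the heat semigroup.}
The map $t\mapsto e^{-tL}f$ is bounded and continuous on $[0,\infty)$ in the graph norm. Hence
\[
\int_0^\infty e^{-wt}\,\ell(e^{-tL}f)\,dt=F(\sqrt w)=0,\qquad w>0,
\]
and $\ell(e^{-tL}f)=0$ for all $t\geq 0$ by uniqueness of the Laplace transform. Since $E$ was arbitrary, $e^{-L}f$ is flat at $x_0$.

Now let $v(\cdot,t)=\cosh(t\sqrt L)e^{-L}f$ for $t\in\R$. By the spectral theorem this is a smooth function of $t$ in the graph norm, and $\partial_t^2v=Lv$. So $v$ is continuous on $X\times\R$ by (\ref{sup}), and it solves the elliptic equation $(\partial_t^2+\Delta)v=0$. By (B), $e^{-L}f=v(\cdot,0)$ is real analytic. Being flat at a point of the connected manifold $X$, it is zero. As $e^{-L}$ is injective, $f=0$.
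\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Rn}]
Take $G=\R^n$ and $K=\{0\}$ in Theorem \ref{thm-hom}.
\end{proof}

\begin{rem}
A function which vanishes on an open set is flat there. So Theorem \ref{thm-hom} also contains the open set versions \cite[Corollary 3.4 and Theorem 4.3]{BPR2}. The case $p>2$ on $\R^n$, asked about in \cite[Remark 2.2]{BPR2}, is not addressed by this argument.
\end{rem}

\section{Chernoff's theorem for noncompact symmetric spaces}

An average over $K$ turns the condition on invariant operators into flatness.

\begin{lem}\label{lem-avg}
Let $X=G/K$ be as in Theorem \ref{thm-hom}, $x_0=g_0K$ and $1\leq p\leq 2$. If $f\in C^\infty(X)$ satisfies $(C_p)$ and $Df(x_0)=0$ for every $D\in{\bf D}(G/K)$, then
\[
Tf(x):=\int_Kf(g_0kx)\,dk=0,\qquad x\in X,
\]
where $dk$ is the normalized Haar measure.
\end{lem}

\begin{proof}
Since $T$ is an average of isometries, it commutes with $\Delta$ and does not increase $L^p$ norms. So $Tf$ satisfies $(C_p)$. Given a differential operator $E$, define
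\[
Du(gK)=E\Big(x\mapsto\int_Ku(gkx)\,dk\Big)(o),\qquad u\in C^\infty(X).
\]
The right side depends only on the coset $gK$. The chain rule, with $g$ in a smooth local section of $G\to X$, shows that $D$ is a differential operator, and $D$ commutes with $G$ by its definition. Hence $E(Tf)(o)=Df(x_0)=0$. Thus $Tf$ is flat at $o$, and Theorem \ref{thm-hom} gives $Tf=0$.
\end{proof}

Now let $G$ be connected, noncompact and semisimple with finite center, and let $K$ be a maximal compact subgroup. Fix an Iwasawa decomposition $G=K(\exp\mathfrak a)N$, write $g\in K(\exp H(g))N$, and let $\rho$ be the half sum of the positive roots with multiplicities. The spherical functions and the spherical transform are
\[
\phi_\la(g)=\int_Ke^{(i\la-\rho)(H(gk))}\,dk,\qquad \widehat u(\la)=\int_Gu(g)\phi_{-\la}(g)\,dg,\qquad \la\in\mathfrak a^*.
\]
We use two classical facts \cite[Ch.~IV, \S\S2, 4, 7]{He}. First, $\phi_\la$ is $K$-biinvariant and
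\begin{equation}\label{prod}
\int_K\phi_\la(g_1kg_2)\,dk=\phi_\la(g_1)\phi_\la(g_2),\qquad g_1,g_2\in G.
\end{equation}
Second, by the Plancherel formula, $u\mapsto\widehat u$ extends from $C_c^\infty(G//K)$ to an isometry of $L^2(G//K)$ into $L^2(\mathfrak a^*,\mu)$, where $\mu$ is absolutely continuous with respect to Lebesgue measure.

\begin{proof}[Proof of Theorem \ref{thm-nc}]
By (\ref{inD}) and Lemma \ref{lem-avg}, $f\in L^2(G//K)$ and $Tf=0$. For $u\in C_c^\infty(G//K)$, a change of variables gives
\[
\widehat{Tu}(\la)=\int_Gu(g)\phi_{-\la}(g_0^{-1}g)\,dg=\phi_{-\la}(g_0^{-1})\,\widehat u(\la).
\]
For the second equality we replaced $g$ by $kg$, integrated over $K$ and used (\ref{prod}). Since $T$ is bounded on $L^2(G//K)$, density yields $\phi_{-\la}(g_0^{-1})\widehat f(\la)=0$ for $\mu$-almost every $\la$. By its defining integral, $\la\mapsto\phi_{-\la}(g_0^{-1})$ is real analytic and positive at $\la=0$, so its zero set is null. Hence $\widehat f=0$, and $f=0$.
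\end{proof}

\section{Chernoff's theorem for symmetric spaces of compact type}

Let $U/K$ be a symmetric space of compact type, with $U$ compact and connected. We give it total measure $1$; a constant factor in the measure does not affect $(C_p)$.

\begin{proof}[Proof of Theorem \ref{thm-c}]
Since $\|\Delta^mf\|_1\leq\|\Delta^mf\|_p$, the function $f$ satisfies $(C_1)$. Lemma \ref{lem-avg} with $G=U$ and $g_0$ the identity gives $Tf=0$. But $Tf=f$, because $f$ is $K$-invariant.
\end{proof}

\begin{rem}
Lemma \ref{lem-avg} applies at every point $x_0$ of $U/K$. However, $T$ annihilates any spherical function which vanishes at $x_0$, and on a compact space such a function lies in $L^2$. This accounts for the counterexample in \cite[Remark 4.5]{BPR2}, and for the restriction to $o$ in Theorem \ref{thm-c}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BP1} Bhowmik, M.; Pradhan, S.; \textit{Uniqueness results for quasi-analytic functions on compact Lie groups and homogeneous spaces}, arXiv:2606.04524.

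\bibitem{BP2} Bhowmik, M.; Pradhan, S.; \textit{Quantitative uniqueness properties for functions on compact quasi-analytic manifolds}, arXiv:2606.04530.

\bibitem{BPR1} Bhowmik, M.; Pusti, S.; Ray, S. K.; \textit{Theorems of Ingham and Chernoff on Riemannian symmetric spaces of noncompact type}, J. Funct. Anal. 279 (2020), no. 11, 108760.

\bibitem{BPR2} Bhowmik, M.; Pusti, S.; Ray, S. K.; \textit{A theorem of Chernoff on quasi-analytic functions for Riemannian symmetric spaces}, arXiv:2103.07667.

\bibitem{Ca} Carleman, T.; \textit{Les fonctions quasi analytiques}, Gauthier-Villars, Paris, 1926.

\bibitem{Ch} Chernoff, P. R.; \textit{Quasi-analytic vectors and quasi-analytic functions}, Bull. Amer. Math. Soc. 81 (1975), 637--646.

\bibitem{Dj} de Jeu, M.; \textit{Determinate multidimensional measures, the extended Carleman theorem and quasi-analytic weights}, Ann. Probab. 31 (2003), no. 3, 1205--1227.

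\bibitem{GMT} Ganguly, P.; Manna, R.; Thangavelu, S.; \textit{On a theorem of Chernoff on rank one Riemannian symmetric spaces}, arXiv:2103.13888.

\bibitem{Ga} Garnett, J. B.; \textit{Bounded analytic functions}, Academic Press, New York, 1981.

\bibitem{He} Helgason, S.; \textit{Groups and geometric analysis}, Mathematical Surveys and Monographs 83, American Mathematical Society, Providence, RI, 2000.

\bibitem{Ho} H\"ormander, L.; \textit{The analysis of linear partial differential operators I}, second edition, Springer, Berlin, 1990.

\bibitem{JL} Jerison, D.; Lebeau, G.; \textit{Nodal sets of sums of eigenfunctions}, in Harmonic analysis and partial differential equations, University of Chicago Press, Chicago, 1999, 223--239.

\bibitem{KN} Kotake, T.; Narasimhan, M. S.; \textit{Regularity theorems for fractional powers of a linear elliptic operator}, Bull. Soc. Math. France 90 (1962), 449--471.

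\bibitem{Ne} Nelson, E.; \textit{Analytic vectors}, Ann. of Math. (2) 70 (1959), 572--615.

\bibitem{Nu} Nussbaum, A. E.; \textit{Quasi-analytic vectors}, Ark. Mat. 6 (1965), 179--191.

\bibitem{Ru} Rudin, W.; \textit{Real and complex analysis}, third edition, McGraw-Hill, New York, 1987.

\bibitem{Sa} Sarkar, R. P.; \textit{Quasi-analytic $L^p$-functions on Riemannian symmetric spaces of noncompact type, a theorem of Chernoff}, arXiv:2112.00477.

\bibitem{St} Strichartz, R. S.; \textit{Analysis of the Laplacian on the complete Riemannian manifold}, J. Funct. Anal. 52 (1983), 48--79.

\bibitem{Ta} Taylor, M. E.; \textit{Partial differential equations I. Basic theory}, second edition, Springer, New York, 2011.

\end{thebibliography}
\end{document}
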